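# Exact uniform sampling of planar graphs in expected linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that outputs a uniformly random labelled planar graph with exactly $n$ vertices in expected time $O(n)$. The best previous bound, due to Fusy, was $O(n^2)$. For graphs with $n$ vertices and $\lfloor\mu n\rfloor$ edges, where $1<\mu<3$, we improve Fusy's bound $O(n^{5/2})$ to $O(n)$. The same results hold for connected and for 2-connected planar graphs. The output is exactly uniform, and no real arithmetic or oracle is needed.

## 1. Introduction

All graphs are simple and labelled.

**Previous results.** Denise, Vasconcellos and Welsh [5] proposed a Markov chain for sampling planar graphs, without a bound on its mixing time. Bodirsky, Gröpl and Kang [3] gave the first polynomial-time uniform sampler, with $\tilde O(n^7)$ preprocessing.

Fusy [8], in work first announced in 2005, obtained expected time $O(n/\varepsilon)$ when the number of vertices may deviate from $n$ by $\varepsilon n$. His exact-size samplers take expected time

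- $O(n^2)$ for $n$ vertices;
- $O(n^{5/2})$ for $n$ vertices and $\lfloor\mu n\rfloor$ edges, with $\mu\in(1,3)$ fixed.

These bounds assume unit-cost real arithmetic and an oracle for generating functions. To our knowledge they have not been improved.

Linear-time exact samplers are known for tree-like structures. These include subcritical graph classes (Panagiotou, Ramzews and Stufler [15]), irreducible context-free structures (Sportiello [16]) and Pólya trees (Stufler [17]). Planar graphs belong to none of these families. The leap generators of Fusy and Pivoteau [9] run in linear time and cover some critical composition schemes for planar maps, but they are only asymptotically uniform.

**New result.** We obtain the optimal order of running time for both of Fusy's exact-size problems.

**Theorem 1.** *Let $\mathcal G$ be the class of all planar graphs, of connected planar graphs, or of 2-connected planar graphs. Let $\Omega=\Omega_n$ be one of the following sets:*

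- **(V)** *the graphs in $\mathcal G$ with vertex set $\{1,\dots,n\}$;*
- **(E)** *those among them with $m=\lfloor\mu n\rfloor$ edges, for a fixed rational $\mu\in(1,3)$.*

*There is an algorithm that, given $n$ with $\Omega\neq\emptyset$, outputs an exactly uniform element of $\Omega$ in expected time $O(n)$, including all preprocessing.*

The model is a word RAM with uniformly random words. Since the running time is unbounded, the word length after $\tau$ steps is taken to be $\Theta(\log(n+\tau))$. Rationality of $\mu$ is used only to compute constants, so in Fusy's model (E) holds for every real $\mu\in(1,3)$. Implied constants may depend on $\mu$, and we have not tried to make them small.

**Method.** We start from the key idea of Stufler's sampler for Pólya trees [17], which builds on [16] and is related to the leap process of [6, 9]. One draws independent Boltzmann pieces until their total size hits $n$. One then accepts with a probability proportional to the weight of the skeletons that could carry these pieces. Steps of size zero are integrated out and inserted afterwards. The obstacle is that short sequences receive too much weight, and [17] overcomes it by an exponential tilt.

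Our skeleton is a 3-connected component of linear size, which a random planar graph typically has [12]. Three new difficulties arise.

1. The skeleton has two size parameters. We factor its weight into two binomial probabilities and absorb one of them into the steps (Section 3).
2. In case (E) there are two targets to hit. We hit the second using the edges that carry no vertices (Section 4).
3. The pieces have no exponential moments, so they cannot be tilted. We truncate the decomposition first and then tilt by $\Theta(\log n/n)$, in the spirit of Fuk and Nagaev [7]. This shows that graphs without a large skeleton are rare enough to be left to a slow exact sampler that is seldom called (Section 5).

Sections 3–6 treat coin flips with real biases as available. Section 7 implements them exactly within the stated time bounds.

## 2. Known results

### 2.1 Decomposition

In generating functions, an object with $v$ labelled vertices and $e$ edges has weight $x^vy^e/v!$. Subscripts denote partial derivatives. Let $G,C,B,T$ count all, connected, 2-connected and 3-connected planar graphs. A single edge counts as 2-connected, and 3-connected graphs have at least four vertices. The series $F=xC_x$ counts rooted connected planar graphs.

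The *3-connected components* of a graph are the 3-connected graphs in the Tutte decompositions of its blocks. They can be computed in linear time [13].

A *network* is a graph with two unlabelled poles $0,\infty$ and at least one edge, which is 2-connected and planar once the *pole edge* $0\infty$ is added, if absent. The following facts are classical; see [1, 4, 8, 12].

Every network is uniquely a parallel composition of an optional pole edge and a set of series and polyhedral networks. A *series* network is a non-series network followed by an arbitrary network. A *polyhedral* network is obtained from a 3-connected planar graph by deleting an oriented edge, whose ends become the poles, and replacing every other edge by a network.

Put $H(x,\zeta)=2T_\zeta(x,\zeta)/x^2$. Let $S$, $E$ and $D=E+S$ count series, non-series and all networks. Then

$$
S=xE(E+S),\qquad E=(1+y)N-1-S,\qquad N:=\exp\big(S+H(x,E+S)\big), \tag{1}
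$$

$$
2B_y=x^2N,\qquad F=x\exp\big(B_x(F,y)\big),\qquad G=\exp C. \tag{2}
$$

After expansion, the right-hand sides in (1) have nonnegative coefficients in $x,y,E,S$.

A superscript $K$ restricts a series to objects whose 3-connected components all have at most $K$ vertices. Equations (1) and (2) also hold for the restricted series.

Finally, a 2-connected planar graph with a marked 3-connected component is uniquely obtained from that component by replacing its edges by networks [4]. A connected graph with a marked block is uniquely obtained from that block by replacing its vertices by rooted connected graphs.

### 2.2 Asymptotic enumeration

For $t\in(0,1)$ put

$$
u=\frac{(1+3t)(1-t)^3}{16t^3},\qquad z=\frac{3t^2}{(1-t)(1+3t)},
$$

$$
y=\frac{1+2t}{(1+3t)(1-t)}\exp\left(-\frac{t^2(1-t)(18+36t+5t^2)}{2(3+t)(1+2t)(1+3t)^2}\right)-1>0,
$$

and $\rho=u\exp(-B_x(u,y))$. Let $r=u$ if $\mathcal G$ is the 2-connected class, and $r=\rho$ otherwise.

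**Fact A** (Bender, Gao and Wormald [1]; Giménez and Noy [11]).

1. *We have $D(u,y)=z$ and $F(\rho,y)=u$. Moreover,*
$$[x^k]B(x,y)=O(k^{-7/2}u^{-k}),\qquad [x^k]C(x,y)=O(k^{-7/2}\rho^{-k}).$$
*The values $B(u,y)$, $B_x(u,y)$ and $C(\rho,y)$ are explicit elementary analytic functions of $t$.*
2. *In case (V) there is a $t$ with $y=1$, and for this $t$ we have $|\Omega|=\Theta(n!\,n^{-7/2}r^{-n})$.*
3. *In case (E) there is a $t$ with $-\,d\log r/d\log y=\mu$, and for this $t$ we have $|\Omega|=\Theta(n!\,n^{-4}r^{-n}y^{-m})$.*

For connected and general graphs, parts 2 and 3 are Theorems 1 and 3 of [11] (arXiv numbering). Part 1 comes from the singular expansions behind them, which are also used for all $y>0$ in [8]. For the 2-connected counts see also [2, Theorem 2].

From now on, fix $t$ as in part 2 or part 3. Put

$$
(\sigma,w)=\begin{cases}(7/2,\; r^n/n!)&\text{in case (V)},\\ (4,\; r^ny^m/n!)&\text{in case (E)}.\end{cases}
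$$

Every graph in $\Omega$ has weight $w$ at $(r,y)$, and

$$
n^\sigma w\,|\Omega|=\Theta(1). \tag{3}
$$

A planar graph with $k$ vertices has at most $3k$ edges. Hence part 1 implies that all second partial derivatives of $B$ at $(u,y)$, and of $C$ at $(\rho,y)$, are finite. Since $1+D=2(1+y)B_y/x^2$, we get

$$
D_x(u,y),\quad D_y(u,y),\quad F_x(\rho,y)\ <\infty. \tag{4}
$$

### 2.3 Three-connected maps

For integers $a\ge1$ and $0\le b\le 2a$, we always write

$$
i=a+3,\qquad j=a+b+4,\qquad d(a,b)=\frac{3}{a(2a-b+1)}\binom{2a}{b}\binom{2b}{a-1}.
$$

Let $\mathcal M(a,b)$ be the set of rooted 3-connected planar maps with $i$ vertices and $j$ edges. Every rooted 3-connected planar map lies in one of these sets, because $i\ge 4$ and $3i/2\le j\le3i-6$. By Whitney's theorem, a labelled 3-connected planar graph with $j$ edges has exactly $4j$ rooted embeddings.

**Fact B** (Fusy, Poulalhon and Schaeffer [10]). *We have $|\mathcal M(a,b)|\le d(a,b)$. For $d(a,b)>0$ there is a procedure $\mathrm{Core}(a,b)$, with expected time $O(a)$, that returns each element of $\mathcal M(a,b)$ with probability exactly $1/d(a,b)$ and otherwise fails. A uniform element of any nonempty $\mathcal M(a,b)$ can be generated in expected time polynomial in $a$.*

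The procedure Core is one round of the rejection sampler of [10]. We recall where the normalisation comes from.

There are $\frac1a\binom{2a}{b}\binom{2b}{a-1}$ black-rooted bicoloured binary trees with $a$ black and $b$ white nodes. Each has $2a-b+1$ leaves adjacent to black nodes, counting the root leaf. The closure bijection turns unrooted binary trees into irreducible dissections of a hexagon, and the hexagon has three black vertices. Thus $d(a,b)$ counts the black-rooted irreducible dissections with $a$ black and $b$ white inner vertices.

Deleting the root edge of the angular quadrangulation injects $\mathcal M(a,b)$ into these dissections. Core draws a uniform dissection and returns its preimage if there is one.

## 3. Core weights and pieces

### 3.1 A binomial factorisation

Write $\beta_p(M,k)=\binom Mk p^k(1-p)^{M-k}$. For fixed $p\in(0,1)$ we have the standard bound

$$
\max_k\beta_p(M,k)=O\big((M+1)^{-1/2}\big). \tag{5}
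$$

Set

$$
p=\frac1{1+3t},\qquad q=\frac{1+3t}{4},\qquad c_0=\frac{3u^3z^4p}{1-p},\qquad h(a,b)=\frac{\beta_p(2b,a-1)}{a(2a-b+1)}.
$$

Then $p,q\in(0,1)$ and $4pq=1$.

**Lemma 2.** *For $a\geq1$ and $0\le b\le2a$,*

$$
d(a,b)\,u^iz^j=c_0\,\beta_q(2a,b)\,h(a,b). \tag{6}
$$

*Uniformly in $b$, we have $h(a,b)=O(a^{-5/2})$. There is a constant $c>0$ such that $h(a,b)\le e^{-ca}$ whenever $b>(1+q)a$.*

*Proof.* Substituting the definitions gives

$$
uz=\frac{p(1-q)^2}{1-p},\qquad z=\frac{q(1-p)^2}{1-q}.
$$

Hence

$$
u^iz^j=u^3z^4(uz)^az^b=u^3z^4\,p^a(1-p)^{2b-a}\,q^b(1-q)^{2a-b},
$$

which proves (6).

Suppose $b\le(1+q)a$. Then $2a-b+1\ge(1-q)a$. The factor $\beta_p(2b,a-1)$ vanishes unless $2b+1\ge a$, so it is $O(a^{-1/2})$ by (5). Thus $h(a,b)=O(a^{-5/2})$.

Suppose $b>(1+q)a$. Then $2bp>(1+\varepsilon)a$ with $\varepsilon=(1-q)/(2q)$. Since $2b\le4a$, Hoeffding's inequality gives $\beta_p(2b,a-1)\le e^{-\varepsilon^2a/2}$. ∎

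### 3.2 Pieces

We use three kinds of pieces. The last column gives their total weight at $(r,y)$.

| Piece | $\mathcal G$ is the 2-connected class | Otherwise | Total weight |
|---|---|---|---|
| vertex piece | a single vertex | a rooted connected planar graph | $u$ |
| edge piece | a network | a network whose non-pole vertices are replaced by rooted connected planar graphs | $z$ |
| remainder | empty | empty for the connected class; any planar graph, possibly empty, for the class of all planar graphs | $g$ |

Here $g=G(\rho,y)$ for the class of all planar graphs, and $g=1$ otherwise. Poles do not count as vertices of an edge piece. The only edge piece without vertices is the *bare edge*, of weight $y$.

The *Boltzmann law* on a class gives each object a probability proportional to its weight. We use the standard sampling rules for sums, products, sets and substitutions [6, 8]. In particular, independent Boltzmann objects, jointly relabelled uniformly at random, have the Boltzmann law of the product class.

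**Lemma 3.** *Each kind of piece can be sampled from its Boltzmann law at $(r,y)$ in expected time $O(1)$.*

*Proof.* The construction follows [8]. We check that its expected cost is finite at the singular point itself.

*Cores.* Repeat the following until a map is returned.

- Draw $k\ge0$ with probability proportional to $2^{-3k/2}$.
- Draw $a$ uniformly from $\{2^k,\dots,2^{k+1}-1\}$, and draw $b$ with law $\beta_q(2a,\cdot)$.
- With probability $c_12^{5k/2}h(a,b)$, call $\mathrm{Core}(a,b)$.

By Lemma 2, the last quantity is at most 1 for a small rational constant $c_1>0$. By (6), each rooted 3-connected map is returned with probability proportional to $u^iz^j$. A round has expected cost $O(\sum_k2^k2^{-3k/2})=O(1)$ and a fixed positive success probability. Deleting the root edge and forgetting the embedding gives a Boltzmann sampler for $H$ at $(u,z)$.

*Networks.* Apply the sampling rules to (1) at $(u,y)$.

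- A $D$-call chooses between an $E$-call and an $S$-call in proportion to their weights.
- An $S$-call makes an $E$-call and a $D$-call.
- An $E$-call includes the pole edge with probability $y/(1+y)$. It draws independent Poisson numbers of series and polyhedral constituents, with means $S(u,y)$ and $H(u,z)$. It redraws these three choices if they describe the empty graph or a lone series network. It then samples the cores and makes the recursive calls.

Each finite output has its Boltzmann probability. These probabilities sum to 1, so the recursion terminates almost surely.

Every $E$-call or $S$-call creates an edge or has at least two children. So the number of calls is at most a constant times the number of output edges, which has finite mean by (4). Given the past, each call does $O(1)$ expected work apart from its recursive calls. Summing over the calls in order of execution shows that the total expected cost is finite. It follows that $N$ also has a sampler of finite expected cost.

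*Rooted blocks.* Sample from $N$, add the pole edge, label $\infty$, and regard $0$ as the root. Accept with probability $1/\deg(0)$, and otherwise repeat. A rooted block arises from exactly $\deg(0)$ choices of $\infty$. This is therefore a Boltzmann sampler for $B_x$ at $(u,y)$, with finite expected cost.

*Rooted connected graphs.* Attach to a root a Poisson number of rooted blocks, with mean $B_x(u,y)$, and recurse at each new vertex. By (2) this is a Boltzmann sampler for $F$ at $(\rho,y)$. There is one call per output vertex, so (4) and the argument used for networks give finite expected cost.

*The remaining pieces.* Edge pieces are obtained by substitution. Accepting a rooted connected graph on $v$ vertices with probability $1/v$ gives a Boltzmann connected graph. A Poisson number of these, with mean $C(\rho,y)$, gives a Boltzmann planar graph. All expected costs are finite and independent of $n$. ∎

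## 4. Graphs with a large core

Fix a rational $\delta\in(0,1)$, to be chosen in Section 6, and put $K=\lfloor\delta n\rfloor$. We assume that $n$ is sufficiently large. Call a 3-connected component *large* if it has more than $K$ vertices. Call a graph in $\Omega$ *good* if it has a large component, and *bad* otherwise.

A random *slot* is empty with probability $1-q$, and otherwise contains a Boltzmann edge piece. A slot is *free* if it is empty or contains the bare edge. Given that it is free, a slot contains the bare edge with probability

$$
\theta=\frac{qy/z}{1-q+qy/z}\in(0,1).
$$

Let $\eta\in(0,1]$ be a rational constant. All pieces and slots below are drawn independently, the pieces from their Boltzmann laws.

**Fast trial.**

1. Draw a remainder, three vertex pieces and four edge pieces. While the total number of vertices is less than $n$, make a *step*: draw one vertex piece and two slots. Let $a$ be the number of steps. Fail if the total exceeds $n$ or if $a+3\le K$.

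2. In case (V), put $\chi=1$. In case (E), let $\ell$ be the number of free slots, and let $s$ be $m$ minus the number of edges in all pieces outside the free slots. Fail unless $0\le s\le\ell$. Empty the free slots, put bare edges into a uniformly random $s$-subset of them, and put $\chi=\beta_\theta(\ell,s)$.

3. Let $b$ be the number of nonempty slots. There are now $i=a+3$ vertex pieces and $j=a+b+4$ edge pieces. Continue with probability
$$
\alpha=\eta\,n^\sigma\,\frac{g\,c_0\,h(a,b)\,\chi}{4j},
$$
and otherwise fail.

4. Call $\mathrm{Core}(a,b)$, and fail if it fails. Number the vertices and edges of the resulting rooted map, and orient its edges, by a fixed linear-time traversal. Substitute the vertex pieces and edge pieces in order. Add the remainder as a disjoint graph, and label all $n$ vertices uniformly at random.

5. Compute the number $k\ge1$ of large 3-connected components of this graph. Output the graph with probability $1/k$, and otherwise fail.

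**Proposition 4.** *If $\eta$ is small enough in terms of $\delta$, then $\alpha\le1$ always holds. The fast trial has expected cost $O(n)$. It outputs each good graph with probability exactly*

$$
\pi:=\eta\,n^\sigma w,
$$

*and it outputs no other graph.*

*Proof.* **The bound on $\alpha$.** We claim that $h(a,b)\chi/j=O(a^{-\sigma})$. In case (V) this follows from Lemma 2 and $j\ge a$.

In case (E), empty slots are free, so $\ell\ge2a-b$. If $b\le(1+q)a$, then $\ell\ge(1-q)a$, and (5) supplies the additional factor $\chi=O(a^{-1/2})$. If $b>(1+q)a$, then $h(a,b)\le e^{-ca}$. This proves the claim.

In Step 3 we have $a\ge K-2\geq\delta n/2$. So a sufficiently small $\eta$ ensures $\alpha\le1$.

**Cost.** Each step adds at least one vertex, so there are at most $n$ steps. By Lemma 3, Step 1 has expected cost $O(n)$. The later steps handle $O(n)$ slots and a planar graph with $n$ vertices. They have expected cost $O(n)$, by Fact B and [13].

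**Distribution.** By construction, every output is a good graph.

Define a *layout* to consist of a map in some $\mathcal M(a,b)$, a list of $i$ vertex pieces, a list of $j$ edge pieces and a remainder, where the label sets of the pieces partition $\{1,\dots,n\}$. The assembly in Step 4 turns a layout into a graph in $\mathcal G$ with a marked 3-connected component. By Section 2.1 and Whitney's theorem, a marked graph whose marked component has $j$ edges comes from exactly $4j$ layouts.

Fix a layout with $i>K$ whose graph lies in $\Omega$. In case (V), Steps 1–4 produce it exactly when the following events all occur.

- Exactly $b$ of the first $2a$ slots are nonempty. This has probability $\beta_q(2a,b)$.
- After relabelling, the pieces are those of the layout. By the product rule, this has conditional probability $w/(g\,u^iz^j)$.
- The test in Step 3 succeeds, which has conditional probability $\alpha$.
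- Core returns the map of the layout, which has conditional probability $1/d(a,b)$.

The stopping rule imposes no further condition, because the vertex total increases strictly at each step and equals $n$ after step $a$. By (6), the probability of the layout is

$$
\frac{\beta_q(2a,b)\,w\,\alpha}{g\,u^iz^j\,d(a,b)}=\frac{w\,\alpha}{g\,c_0\,h(a,b)}=\frac{\pi}{4j}. \tag{7}
$$

In case (E), condition on the whole outcome of Step 1 except the contents of the free slots. The stopping rule does not depend on these contents. They are therefore independent, and each is a bare edge with probability $\theta$.

A filling of the free slots gives $m$ edges in total exactly when it has $s$ bare edges. Step 2 gives each such filling probability $1/\binom\ell s$ in place of $\theta^s(1-\theta)^{\ell-s}$. It thus multiplies the probability of each configuration with $m$ edges by $1/\chi$. The factor $\chi$ in $\alpha$ cancels this, so the layout again has probability $\pi/(4j)$.

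In both cases, each graph in $\Omega$ with a marked large component reaches Step 5 with probability $\pi$. A good graph with $k$ large components is therefore output with probability $k\pi\cdot(1/k)=\pi$. ∎

## 5. Graphs without a large core

### 5.1 A slow exact sampler

**Lemma 5.** *There is an integer $A\ge2$, independent of $K$, such that the number $Z$ of bad graphs can be computed in time $O(n^A)$. If $Z>0$, a uniform bad graph can be generated in expected time $O(n^A)$.*

*Proof.* We use the recursive method of [3], with the large 3-connected graphs omitted. The formula of Mullin and Schellenberg [14] (see also [11, Section 2]) reads

$$
H(x,\zeta)=\frac\zeta2\left(\frac1{1+x\zeta}+\frac1{1+\zeta}-1-\frac{(1+U)^2(1+V)^2}{(1+U+V)^3}\right),
$$

where $U=x\zeta(1+V)^2$ and $V=\zeta(1+U)^2$. Truncate all series at degree $n$ in the vertex variable and degree $3n$ in the edge variable. Compute $H$, and discard the terms of $x$-degree greater than $K-2$ to obtain $H^K$.

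Starting from zero, each iteration of (1) determines one more degree in $y$ of $E^K$ and $S^K$. Termwise integration gives $B^K$. Each iteration of the middle equation in (2) determines one more degree in $x$ of $F^K$. This gives $C^K$ and $G^K$. All of this takes polynomially many operations on rationals of polynomial length, uniformly in $K\le n$. The first $3n$ powers of each series can be tabulated within a polynomial bound too.

To sample, follow the decomposition from the top. At each stage choose the alternative, the number of constituents and the size of any core. Then choose the numbers of vertices and edges of the constituents one at a time. Make each choice in proportion to the number of its completions, which is computed from the tables, and distribute labels uniformly.

Adding a uniform root or forgetting a root preserves uniformity, because the number of rootings depends only on the numbers of vertices and edges. Cores of prescribed size are generated using Fact B. There are $O(n)$ recursive calls, each of polynomial expected cost, uniformly in $K$. ∎

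### 5.2 Bad graphs are rare

**Proposition 6.** *For every $J\ge1$ there is a rational $\delta\in(0,1)$ such that, with $K=\lfloor\delta n\rfloor$, we have $wZ\le n^{-J}$ for all sufficiently large $n$.*

*Proof.* The value of $y$ stays fixed, and we omit it from the notation. We use twice the following comparison principle. Suppose that generating functions $\mathbf X(x)$ are the coefficientwise limit of the iteration $\mathbf X\mapsto\Psi(x,\mathbf X)$ started at zero, where $\Psi$ has nonnegative coefficients. If $x_0>0$ and a nonnegative vector $\mathbf v$ satisfies $\Psi(x_0,\mathbf v)\le\mathbf v$, then $\mathbf X(x_0)\le\mathbf v$. Indeed, by induction every iterate is at most $\mathbf v$ at $x_0$.

**Step 1: two strict inequalities.** Let $H^{[i]}$ be the contribution to $H$ of the 3-connected graphs with $i$ vertices, so that

$$
H^{[i]}(x,\zeta)=\tfrac12\sum_b|\mathcal M(i-3,b)|\,x^{i-2}\zeta^{j-1}.
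$$

By Fact B and Lemma 2,

$$
H^{[i]}(u,z)=O(i^{-5/2}). \tag{8}
$$

Since $j\le3i$, the series $H$ and its first partial derivatives converge at $(u,z)$. Put

$$
\Phi(x,\zeta)=(1+y)\exp\left(\frac{x\zeta^2}{1+x\zeta}+H(x,\zeta)\right)-1,
$$

and define $\Phi^K$ in the same way from $H^K$.

By (1), $S=xD^2/(1+xD)$ and $D=\Phi(x,D)$. In particular $\Phi(u,z)=z$. For $0<x<u$, differentiation gives

$$
D_x(x)\,\big(1-\Phi_\zeta(x,D(x))\big)=\Phi_x(x,D(x)).
$$

As $x\uparrow u$, the right side has a positive limit, and $D_x$ stays bounded by (4). Hence $\Phi_\zeta(u,z)<1$. We may therefore fix $L\ge1$ with

$$
u\,\Phi_x(u,z)+Lz\,\Phi_\zeta(u,z)<Lz. \tag{9}
$$

Similarly, differentiating $\log F=\log x+B_x(F)$ and letting $x\uparrow\rho$ gives

$$
uB_{xx}(u)=1-\frac{u}{\rho F_x(\rho)}<1.
$$

Fix $\nu$ with $uB_{xx}(u)<\nu<1$. Set

$$
\Lambda=\frac{10(J+1)}{1-\nu},\qquad \lambda=\frac{\Lambda\log n}{n},
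$$

and choose a positive rational $\delta\le1/\big(8(1+3L)\Lambda\big)$.

**Step 2: tilting the truncated networks.** For large $n$ we have $\sqrt n\le K\le\delta n$. The function $(\log i)/i$ decreases for $i\ge3$. So for $4\le i\le K$,

$$
(1+3L)\lambda i\le\frac{i\log n}{8\delta n}\le\frac{i\log K}{4K}\le\frac{\log i}{4}.
$$

Let $0\le\xi\le\lambda$. Moving from $(u,z)$ to $(ue^\xi,ze^{L\xi})$ therefore multiplies each monomial of $H^{[i]}$, for $i\le K$, by at most $i^{1/4}$. By (8), $H^{[i]}$ and its first partial derivatives at the new point are $O(i^{-5/4})$, uniformly in $n$, $\xi$ and $i\le K$.

This bound is summable, while $\lambda\to0$ and $K\to\infty$. By dominated convergence, $H^K$ and its first partial derivatives at $(ue^\xi,ze^{L\xi})$ converge to those of $H$ at $(u,z)$, uniformly for $\xi\in[0,\lambda]$.

Consider

$$
\psi(\xi)=ze^{L\xi}-\Phi^K(ue^\xi,ze^{L\xi}).
$$

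We have $\psi(0)\ge0$, because $\Phi^K\le\Phi$. By (9) and the convergence just proved, $\psi'>0$ on $[0,\lambda]$ for large $n$. Thus $x_0=ue^\lambda$ and $z_0=ze^{L\lambda}$ satisfy $\Phi^K(x_0,z_0)\le z_0$.

Put $E_0=z_0/(1+x_0z_0)$ and $S_0=z_0-E_0$. Then

$$
x_0E_0(E_0+S_0)=S_0,\qquad (1+y)e^{S_0+H^K(x_0,z_0)}-1-S_0\le E_0.
$$

The comparison principle, applied to (1), yields

$$
D^K(ue^\lambda)\le ze^{L\lambda}=O(1). \tag{10}
$$

**Step 3: blocks.** Write $\omega_k=u^k[x^k]B_x(x)$ and $\omega_k^K=u^k[x^k]B^K_x(x)$ for $k\geq 1$. By Fact A,

$$
\omega_k^K\le\omega_k=O(k^{-5/2}).
$$

The series $xyN^K$ counts the rooted blocks of $B^K_x$ with a marked edge at the root. Hence $B_x^K\le xyN^K\le x(1+D^K)$ coefficientwise. By (10),

$$
\omega_k^Ke^{\lambda k}=O(1) \tag{11}
$$

uniformly in $k$ and large $n$. Put $\lambda'=\lambda/10$. Combining the two bounds gives

$$
k\,\omega_k^Ke^{\lambda'k}=k\,(\omega_k^K)^{9/10}\,(\omega_k^Ke^{\lambda k})^{1/10}=O(k^{-5/4}).
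$$

By dominated convergence,

$$
\sum_kk\,\omega_k^Ke^{\lambda'k}\longrightarrow\sum_kk\,\omega_k=uB_{xx}(u)<\nu.
$$

The left side bounds the derivative of $\xi\mapsto B^K_x(ue^\xi)$ on $[0,\lambda']$. So for large $n$,

$$
B_x^K(ue^{\lambda'})\le B_x(u)+\nu\lambda'. \tag{12}
$$

**Step 4: conclusion.** For the 2-connected class, (11) gives

$$
wZ\le u^n[x^n]B^K(x)=\frac{u\,\omega_{n-1}^K}{n}=O(n^{-\Lambda}),
$$

which suffices.

For the other two classes, put $x_1=\rho e^{(1-\nu)\lambda'}$. By (12) and the definition of $\rho$,

$$
x_1\exp\big(B_x^K(ue^{\lambda'})\big)\le ue^{\lambda'}.
$$

The comparison principle gives $F^K(x_1)\le ue^{\lambda'}\le2u$ for large $n$. Since $C^K\le F^K$ coefficientwise, $G^K(x_1)\le e^{2u}$. Therefore

$$
wZ\le\rho^n[x^n]G^K(x)\le e^{2u}(\rho/x_1)^n=e^{2u}n^{-J-1}.
$$

This is at most $n^{-J}$ for large $n$. ∎

## 6. The algorithm

Choose the constants in the following order. Take $A$ from Lemma 5; it does not depend on $\delta$. Take $\delta$ from Proposition 6 with $J=A+4$. Take $\eta$ from Proposition 4. The finitely many values of $n$ that are too small for these results are handled by exhaustive enumeration.

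For all other $n$, repeat the following round until it outputs a graph.

**Round.** Flip a fair coin.

- On heads, run the fast trial.
- On tails, fail with probability $1-n^{-A}$. Otherwise compute $Z$. With probability $n^A\pi Z$, output a uniform bad graph using Lemma 5, and otherwise fail.

The last probability is valid, since $\sigma\le4$ gives

$$
n^A\pi Z=\eta\,n^{A+\sigma}wZ\le1.
$$

**Proof of Theorem 1.** By Proposition 4, a round outputs each good graph with probability $\pi/2$. It outputs each bad graph with probability

$$
\tfrac12\cdot n^{-A}\cdot n^A\pi Z\cdot\frac1Z=\frac\pi2.
$$

The rounds are independent, so the final output is exactly uniform on $\Omega$.

By (3), a round succeeds with probability

$$
\tfrac12\pi|\Omega|=\tfrac12\eta\,n^\sigma w|\Omega|=\Theta(1).
$$

Its expected cost is $O(n)+n^{-A}\,O(n^A)=O(n)$. By Wald's identity the total expected cost is $O(n)$. It remains to implement the random choices exactly, which is done in the next section. ∎

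## 7. Exact implementation with finite words

Uniform integers are generated by rejection from random words. This gives uniform permutations and subsets in expected linear time, and all the rational choices in Lemma 5 in expected polynomial time. For the other choices we use the standard lazy comparison, as in [17].

**Lazy comparison.** Suppose that a probability can be approximated within $2^{-k}$ in time $O(Mk^{c})$ for all $k\ge1$, where $c$ is fixed. Compare it with a uniform number in $[0,1]$, revealing digits and increasing $k$ until the comparison is decided. Stage $k$ is reached with probability $O(2^{-k})$. This gives an exact coin flip in expected time $O(M)$.

**Fixed constants.** By Fact A and the rationality of $\mu$, the number $t$ is an isolated zero of an explicit elementary analytic function with rational coefficients. It is therefore a simple zero of that function or of one of its derivatives. Newton's method, started at a suitable fixed rational, computes $k$ bits of $t$ in time polynomial in $k$.

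The same then holds for $u,z,y,r,p,q,\theta,c_0,g$, for $B_x(u,y)$ and $C(\rho,y)$, and for

$$
S(u,y)=\frac{uz^2}{1+uz},\qquad H(u,z)=\log\frac{1+z}{1+y}-S(u,y),
$$

since all are elementary functions of $t$. Each coin of fixed bias in the algorithm thus has expected cost $O(1)$.

Geometric and binomial variables are generated from such coins. A Poisson variable $X$ with fixed mean is generated by successive coins of bias $\mathbb P(X=l\mid X\ge l)$, for $l=0,1,\dots$. These biases are computable in time polynomial in $l$ and the precision. As $X$ has finite moments of all orders, the expected cost is $O(1)$.

**Acceptance probabilities.** Consider $\alpha$ in the fast trial, with $M=n$, and the acceptance probability for cores in Lemma 3, with $M=a$. Each is zero or a product of $O(M)$ factors. Each factor is a fixed constant, a positive integer of size $O(M)$, or the reciprocal or square root of such an integer.

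Floating-point arithmetic with $k+O(\log M)$ significant bits evaluates the product with relative error at most $2^{-k}$. These numbers occupy $O(k)$ words. For $M=a$ this holds because drawing $b$ has already taken at least $a$ steps. The evaluation therefore takes time $O(Mk^c)$, and the coin has expected cost $O(M)$, as assumed in Lemma 3 and Proposition 4.

Finally, $Z$ has $O(n\log n)$ bits. Once $Z$ is known, the same method flips the coin of bias $n^A\pi Z$ in expected time $O(n^A)$.

The program contains only finitely many fixed rational constants, including $A$, $\delta$, $\eta$, $c_1$, the threshold for small $n$ and the starting point for Newton's method. This completes the proof of Theorem 1 in the stated model.
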